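# A short proof of the existence of supercritical conical metrics with prescribed Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jevnikar, Sire and Yang on prescribing $Q$-curvature with conical singularities in the supercritical regime. We apply min–max to a free energy on probability densities. The GJMS operator enters only through two properties of its Green function, so the proof is the same in every even dimension and negative eigenvalues need no separate treatment. We use no Adams–Moser–Trudinger inequality, projection onto barycenters, homology, or classification of entire solutions.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $n=2m$, with critical GJMS operator $P$ and $Q$-curvature $Q_g$ [GJMS, GZ]. The operator $P$ is real and formally self-adjoint, with leading part $(-\Delta_g)^m$. The metric $e^{2v}g$ has $Q$-curvature $e^{-nv}(Pv+Q_g)$. We write $|x-y|$ for the geodesic distance, $B_r(x)$ for open balls and $dx$ for the volume.

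Fix distinct points $q_1,\dots,q_N$ and orders $\alpha_1,\dots,\alpha_N>0$. Put
$$
\Lambda=(n-1)!\,|\mathbb S^n|,\qquad \kappa=\int_M Q_g\,dx+\frac\Lambda2\sum_j\alpha_j,\qquad \rho=\frac\kappa\Lambda,
$$
$$
\Gamma=\Big\{i+\sum_{j\in J}(1+\alpha_j):\ i\in\mathbb Z_{\ge0},\ J\subset\{1,\dots,N\}\Big\}.
$$
As in [JSY], prescribing the curvature $Q$ with a cone of order $\alpha_j$ at each $q_j$ means solving
$$
Pv+Q_g=Qe^{nv}-\frac\Lambda2\sum_j\alpha_j\delta_{q_j}.\tag{1}
$$
The problem is *supercritical* if $\rho>1$.

**Theorem.** *Assume that $\ker P=\{\text{constants}\}$, $\rho>1$ and $\rho\notin\Gamma$. Assume that there is a continuous retraction $R:M\to A$ onto a closed submanifold $A$ of dimension $\ell\ge1$ containing no $q_j$. Then (1) has a solution $v$ for every smooth $Q>0$. It is smooth away from the $q_j$, and $v-\sum_j\alpha_j\log|x-q_j|$ is Lipschitz on $M$.*

This is [JSY, Theorem 1.1], which is stated there for $\ell<n$. We also allow $N=0$ and $A=M$.

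### Previous results

Without cones, supercritical existence is due to Djadli and Malchiodi [DM] for $n=4$, Djadli [D] for $n=2$, and Ndiaye [N] in higher dimensions. With cones, the subcritical case was solved by Troyanov [T] for $n=2$ and by Fang and Ma [FM] for $n=4$. Supercritical surfaces of positive genus were treated by Bartolucci, De Marchis and Malchiodi [BDM], using the compactness theorem of Bartolucci and Tarantello [BT].

To my knowledge, the only proof of the theorem in all even dimensions is that of [JSY]. It imports substantial parts of [DM] and [N], as well as Martinazzi's quantization theorem [Ma]. It is written out for $P\ge0$, and the changes needed for negative eigenvalues are indicated in a remark.

Two recent papers treat neighbouring problems. Malchiodi, Malizia and Martinazzi [MMM] prove the nonresonant Palais–Smale condition on smooth surfaces by a bubble-tree and neck analysis. Ahmedou, Hu, Wang and Zhang [AHWZ] use entropy duality to compute degrees for the $n$-Laplacian on domains; their variational existence proof uses a projection onto barycenters.

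### What is new

The contribution is the proof, which makes the following replacements.

| In [JSY] and the results it imports | Here |
|---|---|
| Adams inequality and its improved form | Young's inequality (Lemma 2) |
| Deformation theory in $H^m$ | One explicit descent step (Lemma 3) |
| Topological join for negative eigenvalues | A smaller step size in Lemma 3 |
| Projection onto barycenters, and their homology | One parity count (Lemma 5) |
| $H^m$ estimates for bubbles | $\sum s_i^2\ge1/k$ (Proposition 6) |
| Quantization at regular points, and an order-$2m$ Pohozaev analysis at cones | One first-order identity, valid at all points (Proposition 7) |

Beyond basic analysis and Riemannian geometry, we use only linear elliptic theory, Pinsker's inequality, Sard's theorem and the classification of compact one-manifolds. The companion results of [JSY], on multiplicity for Morse functionals and on compactness for negative orders, are neither used nor reproved.

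Several ideas are borrowed:

- The free energy comes from statistical mechanics [CLMP, K]. Its duality with Moser–Trudinger functionals is in [CL, Be].
- The map $T_t$ below is an analogue of the energy-decreasing Ricci iteration [R].
- Parametrizing by finitely supported measures comes from [BC, DM], and the use of a retraction from [BDM].
- The monotonicity trick is Struwe's [S].
- The parity count follows Hirsch's proof of the no-retraction theorem, as presented in [Mi, §2].
- Section 6 uses symmetrization of the Green kernel, as in the two-dimensional work of Ohtsuka and Suzuki [OS], and the Jensen argument of Brezis and Merle [BM].

## 2. Reduction to a fixed point problem

Let $G$ be the Green function of $P$. It is symmetric and smooth off the diagonal, and
$$PG(\cdot,y)=\delta_y-|M|^{-1},\qquad \int_M G(x,y)\,dx=0.$$
Set $K=n\Lambda G$. The following facts are standard (compare [N, Lemma 2.1]), but we include a proof.

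**Lemma 1.**

(a) *$K(x,y)=-2n\log|x-y|+K_0(x,y)$, where $K_0$ is Lipschitz on $M\times M$.*

(b) *$\iint K(x,y)\varphi(x)\varphi(y)\,dx\,dy\ge-C\big(\int|\varphi|\,dx\big)^2$ for all $\varphi\in C(M)$.*

*Proof.* (a) A real self-adjoint operator cannot have odd order, so $P-(-\Delta_g)^m$ has order at most $n-2$. Also $P1=0$. Hence, in normal coordinates $\xi$ at $y$,
$$P=(-\Delta_\xi)^m+\sum_{1\le|\beta|\le n}c_\beta\partial^\beta,$$
with $c_\beta=O(|\xi|^2)$ for $|\beta|=n$ and $c_\beta=O(|\xi|)$ for $|\beta|=n-1$.

The fundamental solution of $(-\Delta_\xi)^m$ is $-\frac2\Lambda\log|\xi|$. Let $E(x,y)$ be $-\frac2\Lambda\log|x-y|$ times a smooth cutoff in $|x-y|$, equal to $1$ near $0$ and supported below the injectivity radius. Then, uniformly in $y$,
$$PE(\cdot,y)=\delta_y+O(|x-y|^{2-n}).$$
There is no further Dirac term, because the $c_\beta$ with $|\beta|=n$ vanish at $0$.

The error is bounded in $L^p$ for $p=2n/(2n-3)$. By elliptic regularity, $(G-E)(\cdot,y)$ is bounded in $W^{n,p}\subset C^1$, uniformly in $y$. Since $G-E$ is symmetric, it is Lipschitz on $M\times M$. Removing the cutoff changes it by a Lipschitz function.

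(b) Expand $\varphi$ in eigenfunctions of $P$. Only finitely many eigenvalues are negative, and their eigenfunctions are bounded. ∎

In particular, $K\ge-C$ and $|\nabla_xK|\le C/|x-y|$. Define
$$
v_0=c_0-\int_M G(\cdot,y)Q_g(y)\,dy-\frac\Lambda2\sum_j\alpha_jG(\cdot,q_j),\qquad h=Qe^{nv_0},\qquad d\nu=h\,dx,
$$
where the constant $c_0$ makes $\nu$ a probability measure. The function $h$ is smooth and positive away from the $q_j$. By Lemma 1(a),
$$
\log h-n\sum_j\alpha_j\log|x-q_j|\quad\text{is Lipschitz on }M.\tag{2}
$$
So $h$ is Hölder continuous on $M$.

Write $\|\cdot\|$ for the norm of $L^1(\nu)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\nu)$, and
$$Kf(x)=\int K(x,y)f(y)\,d\nu(y).$$
The operator $K$ is bounded on $L^1(\nu)$, and from $C(M)$ to $C^1(M)$. Let
$$
\mathcal D=\Big\{f\in C(M):f\ge0,\ \int f\,d\nu=1\Big\},
$$
with the uniform topology. For $t>0$ define the continuous map
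$$
T_t:\mathcal D\to\mathcal D,\qquad T_tf=\frac{e^{Kf/t}}{\int e^{Kf/t}\,d\nu}.
$$

**It suffices to find a fixed point of $T_{1/\rho}$.** Given such a point $f$, put $w=\frac1n\log(\kappa f)\in C^1(M)$ and $v=v_0+w$. Then
$$
Pw=\kappa fh-\frac\kappa{|M|},\qquad Pv_0+Q_g=\frac\kappa{|M|}-\frac\Lambda2\sum_j\alpha_j\delta_{q_j},\qquad \kappa fh=Qe^{nv}.
$$
Thus $v$ solves (1), and (2) gives its behaviour at the cones. By Schauder theory, $w\in C^n(M)$, and $w$ is smooth away from the $q_j$.

Since $\Gamma$ contains the positive integers, we can fix an integer $k\ge1$ with
$$k<\rho<k+1.$$

## 3. The free energy

Let $\psi(a)=a\log a-a+1\ge0$. On $\mathcal D$ define the continuous functionals
$$
S(f)=\int f\log f\,d\nu=\int\psi(f)\,d\nu\ge0,\qquad F_t(f)=tS(f)-\tfrac12\langle Kf,f\rangle .
$$
Apply Young's inequality $ab\le\psi(a)+e^b$ with $a=f(y)$ and $b=\frac\theta2K(x,y)$, where $0<\theta<1$. This gives
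$$
\tfrac12K(x,y)f(y)\le\theta^{-1}\psi(f(y))+C_\theta|x-y|^{-\theta n}.\tag{3}
$$
The integral of the last term against $d\nu(y)$ is bounded uniformly in $x$.

Call $f\in\mathcal D$ **$r$-spread** if $\int_{B_r(x)}f\,d\nu\le\frac1{k+1}$ for every $x\in M$.

**Lemma 2 (lower bound).** *If $t>\frac1{k+1}$ and $r>0$, then $F_t$ is bounded below on the $r$-spread densities.*

*Proof.* Take $\theta=\frac1{t(k+1)}$ and integrate (3) against $f(x)\,d\nu(x)\,d\nu(y)$ over $\{|x-y|<r\}$. Outside this set $K$ is bounded. Hence
$$
\tfrac12\langle Kf,f\rangle\le\theta^{-1}\int\psi(f(y))\Big(\int_{B_r(y)}f\,d\nu\Big)d\nu(y)+C\le tS(f)+C.\qquad∎
$$

**Lemma 3 (descent).** *For each $t>0$ there is $\tau_0\in(0,1]$ such that, for all $f\in\mathcal D$ and $0\le\tau\le\tau_0$,*
$$
F_t\big(f+\tau(T_tf-f)\big)\le F_t(f)-\frac{t\tau}4\|T_tf-f\|^2 .
$$

*Proof.* Put $\hat f=T_tf$ and $\varphi=\hat f-f$. By convexity of $S$ and Lemma 1(b), applied to $\varphi h$,
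$$
F_t(f+\tau\varphi)-F_t(f)\le\tau\big[tS(\hat f)-tS(f)-\langle Kf,\varphi\rangle\big]+C\tau^2\|\varphi\|^2 .
$$
Since $Kf=t\log\hat f+\text{const}$ and $\int\varphi\,d\nu=0$, the bracket equals $-t\int f\log(f/\hat f)\,d\nu$. Pinsker's inequality for probability densities states that
$$\int f\log(f/\hat f)\,d\nu\ge\tfrac12\|f-\hat f\|^2.$$
It remains to choose $\tau_0$ with $C\tau_0\le t/4$. ∎

**Lemma 4 (passing to the limit).** *Let $t_i\to t>0$ and $f_i\in\mathcal D$. If $S(f_i)$ is bounded and $\|T_{t_i}f_i-f_i\|\to0$, then $T_t$ has a fixed point.*

*Proof.* By (3) and $K\ge-C$, the functions $Kf_i$ are uniformly bounded. Hence so are the $\hat f_i=T_{t_i}f_i$. Thus $K\hat f_i$ is bounded in $C^1$, and along a subsequence it converges uniformly to some $u\in C(M)$.

Since $\|f_i-\hat f_i\|\to0$, we also have $Kf_i\to u$ in $L^1(\nu)$. Together with the uniform bound, this gives
$$\hat f_i\to f:=\frac{e^{u/t}}{\int e^{u/t}\,d\nu}\quad\text{in }L^1(\nu).$$
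Therefore $u=Kf$, and $f=T_tf$. ∎

## 4. A linking lemma

Let
$$
X=\Big\{\sum_{i=1}^ks_i\delta_{a_i}:\ a_i\in A,\ s_i\ge0,\ \sum_is_i\le1\Big\},
$$
with the weak topology of measures. It is a compact metrizable space, and a quotient of the compact set of parameters $(a_i,s_i)$. It has two compact subsets of interest: $X_1$, the measures of total mass one, and $X'$, the measures with fewer than $k$ atoms.

The open set $X^\circ=X\setminus(X_1\cup X')$ is a smooth manifold without boundary, of dimension $D=k(\ell+1)$. Indeed, it is the quotient of an open subset of $(A\times\mathbb R)^k$ by a free action of the permutation group.

**Lemma 5.** *There is $r>0$ with the following property. Let $\gamma:X\to\mathcal D$ be continuous, and suppose that for each $\sigma\in X_1$ the function $\gamma(\sigma)$ vanishes outside the $r$-neighbourhood of $\operatorname{supp}\sigma$. Then $\gamma(\sigma)$ is $r$-spread for some $\sigma\in X$.*

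*Proof.* **Step 1: moments.** Choose $k$ disjoint charts $\xi_i:U_i\to\mathbb R^\ell$ of $A$, each onto $\mathbb R^\ell$. Choose $\chi_i\in C_c^\infty(U_i)$ equal to $1$ on $\{|\xi_i|\le1\}$. Define
$$
\phi=(\chi_i,\chi_i\xi_i)_{i=1}^k:A\to\mathbb R^D,\qquad z=\big(\tfrac1{k+1},0\big)_{i=1}^k\in\mathbb R^D .
$$
For a finite measure $\omega$ on $M$, put $\Phi(\omega)=\int\phi\circ R\,d\omega$.

Suppose that $\sigma\in X$ and that $\Phi(\sigma)=(s_i,y_i)_{i=1}^k$ is close to $z$. Each $U_i$ must contain an atom of $\sigma$. So each contains exactly one, and there are no others. The atom in $U_i$ is at $\xi_i^{-1}(y_i/s_i)$ and has mass $s_i$. Conversely, these atoms give the prescribed value of $\Phi$, and their total mass is close to $\frac k{k+1}<1$. Thus:

> (i) Every $z'$ near $z$ has exactly one preimage under $\Phi$ in $X$, and it lies in $X^\circ$.

In particular, $z$ has positive distance from the compact set $\Phi(X_1)$. If a probability measure is carried by balls $B_{2r}(x_1),\dots,B_{2r}(x_k)$, moving its mass to the points $R(x_i)$ produces an element of $X_1$. This changes $\Phi$ by at most the modulus of continuity of $\phi\circ R$ at $2r$. So we can fix $r$, smaller than the injectivity radius, such that:

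> (ii) $\Phi(\omega)\ne z$ for every probability measure $\omega$ on $M$ carried by at most $k$ balls of radius $2r$.

**Step 2: a homotopy.** Suppose that no $\gamma(\sigma)$ is $r$-spread. The function
$$
w_\sigma(x)=\Big(\int_{B_r(x)}\gamma(\sigma)\,d\nu-\frac1{k+1}\Big)_+
$$
is continuous in $(\sigma,x)$, and $w_\sigma\not\equiv0$ for each $\sigma$. Let $\omega_\sigma$ be $w_\sigma\,dx$ normalized to have mass one, and set
$$
H(\sigma,\lambda)=\Phi\big((1-\lambda)\sigma+\lambda\omega_\sigma\big),\qquad(\sigma,\lambda)\in X\times[0,1].
$$
We claim that $H$ omits $z$ on the compact set $\Sigma=(X_1\times[0,1])\cup(X\times\{1\})$.

If $\sigma\in X_1$, both $\sigma$ and $\omega_\sigma$ are carried by the $2r$-balls about the atoms of $\sigma$, so (ii) applies.

For arbitrary $\sigma$, take a maximal family of points of $\{w_\sigma>0\}$ at mutual distances at least $2r$. The $r$-balls about them are disjoint, and each has $\gamma(\sigma)\nu$-mass greater than $\frac1{k+1}$. So there are at most $k$ points. By maximality their $2r$-balls carry $\omega_\sigma$, and (ii) gives $H(\sigma,1)\ne z$.

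**Step 3: parity.** By Stone–Weierstrass, we can approximate $H$ uniformly by a map $H_1$ that is polynomial in $\lambda$ and in finitely many moments $\int u\,d\sigma$, $u\in C^\infty(A)$. Put
$$\widetilde H(\sigma,\lambda)=H_1(\sigma,\lambda)-H_1(\sigma,0)+\Phi(\sigma).$$
This map is smooth in the parameters $(a_i,s_i,\lambda)$ and equals $\Phi$ at $\lambda=0$. If the approximation is close enough, $\widetilde H(\Sigma)$ misses a neighbourhood of $z$.

The set $\widetilde H(X'\times[0,1])$ has measure zero, because it lies in a smooth image of $(A\times\mathbb R)^{k-1}\times\mathbb R$, which has dimension $D-\ell<D$. By Sard's theorem, choose $z'$ near $z$ and outside this null set, such that $z'$ is a regular value of $\widetilde H$ on $X^\circ\times[0,1)$ and on its boundary $X^\circ\times\{0\}$.

Then $\widetilde H^{-1}(z')$ is closed in $X\times[0,1]$ and contained in $X^\circ\times[0,1)$. It is therefore a compact one-manifold whose boundary is its intersection with $\{\lambda=0\}$. By (i), this boundary is a single point. But a compact one-manifold has an even number of boundary points. ∎

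## 5. Fixed points for almost every $t$

**Proposition 6.** *$T_t$ has a fixed point for almost every $t\in(\frac1{k+1},\frac1k)$.*

*Proof.* Fix a compact interval $I\subset(\frac1{k+1},\frac1k)$ and take $r$ from Lemma 5. Since $F_t$ is nondecreasing in $t$, Lemma 2 gives $C_0$ such that $F_t(f)\ge-C_0$ for all $t\in I$ and all $r$-spread $f$.

**The min–max class.** For $a\in A$ and small $\varepsilon>0$, let $\eta_a\in\mathcal D$ be the normalized multiple of $(\varepsilon-|x-a|)_+$. Since $h$ has a positive lower bound near $A$, we have $\eta_a\le C\varepsilon^{-n}$. Define a continuous map $\gamma_0:X\to\mathcal D$ by
$$
\gamma_0\Big(\sum s_i\delta_{a_i}\Big)=\sum s_i\eta_{a_i}+1-\sum s_i .
$$
Let $\sigma\in X_1$ and $f=\gamma_0(\sigma)$. Then $S(f)\le n\log\frac1\varepsilon+C$. By Lemma 1(a), $K\ge-C$ and $\sum s_i^2\ge1/k$,
$$
\tfrac12\langle Kf,f\rangle\ge n\sum_is_i^2\log\frac1{2\varepsilon}-C\ge\frac nk\log\frac1\varepsilon-C' .
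$$
Hence $F_t(f)\le n(t-\frac1k)\log\frac1\varepsilon+C$, uniformly in $\sigma\in X_1$ and $t\in I$. Fix $\varepsilon<r$ so small that this is at most $-C_0-1$.

Let $\mathcal G$ be the set of continuous maps $X\to\mathcal D$ that agree with $\gamma_0$ on $X_1$, and put
$$
c(t)=\inf_{\gamma\in\mathcal G}\max_{\sigma\in X}F_t(\gamma(\sigma)),\qquad t\in I.
$$
Lemma 5 gives $c(t)\ge-C_0$. The function $c$ is finite and nondecreasing, so it is differentiable almost everywhere.

**One descent step.** Fix an interior point $t$ of $I$ where $c$ is differentiable, and let $L=c'(t)+1$. For each small $\delta>0$ there is $\gamma\in\mathcal G$ with
$$\max_XF_{t+\delta}\circ\gamma\le c(t)+L\delta.$$
Choose a continuous $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-C_0-1]$ and to $1$ on $[-C_0,\infty)$. With $\tau_0$ from Lemma 3, define
$$
\Theta(f)=f+\tau_0\,\zeta(F_t(f))\,(T_tf-f).
$$
The map $\Theta:\mathcal D\to\mathcal D$ is continuous and fixes $\gamma_0(X_1)$ pointwise, so $\Theta\circ\gamma\in\mathcal G$. Hence some $f\in\gamma(X)$ satisfies $F_t(\Theta(f))\ge c(t)$.

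Lemma 3 gives $F_t(f)\ge c(t)\ge-C_0$, so $\zeta(F_t(f))=1$. Applying Lemma 3 with $\tau=\tau_0$, we obtain
$$
c(t)+\frac{t\tau_0}4\|T_tf-f\|^2+\delta S(f)\le F_t(f)+\delta S(f)=F_{t+\delta}(f)\le c(t)+L\delta .
$$
Therefore $S(f)\le L$ and $\|T_tf-f\|^2\le 4L\delta/(t\tau_0)$. Let $\delta\to0$ and apply Lemma 4. Since $I$ was arbitrary, the proposition follows. ∎

## 6. Compactness

**Proposition 7.** *Let $\rho_i\to\rho\notin\Gamma$ and let $f_i\in\mathcal D$ satisfy $f_i=T_{1/\rho_i}f_i$. Then a subsequence of $(f_i)$ is bounded in $L^2(\nu)$.*

*Proof.* Put
$$
\mu_i=\rho_if_i\nu,\qquad u_i(x)=\int K(x,y)\,d\mu_i(y),\qquad Z_i=\int e^{u_i}\,d\nu .
$$
Then $u_i\in C^1(M)$ and $f_i=e^{u_i}/Z_i$. Since $K\ge-C$, the $Z_i$ have a positive lower bound. Pass to a subsequence such that $\mu_i$ converges weakly to a measure $\mu$, which has mass $\rho$. Write $\alpha(q_j)=\alpha_j$, and $\alpha(p)=0$ at all other points.

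**Step 1: every atom $p$ of $\mu$ has mass $1+\alpha(p)$.** Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In normal coordinates $\xi$ at $p$, consider the vector field $Y=\chi(|\xi|/r)\,\xi$. Here $r$ is small, and $\overline{B_{2r}(p)}$ contains no $q_j\neq p$. In this step, constants are independent of $r$ and $i$. We have
$$|Y(x)|\le C|x-p|,\qquad|\nabla Y|\le C,\qquad\nabla Y=\mathrm{Id}+O(r)\ \text{ on }B_r(p).$$

The field $he^{u_i}Y$ is bounded and is $C^1$ away from $p$. Its flux through small spheres about $p$ tends to zero, so its divergence has integral zero. Insert $\nabla u_i=\int\nabla_xK\,d\mu_i(y)$ and use the symmetry of $K$. This gives
$$
\int V\,d\mu_i+\iint W\,d\mu_i\,d\mu_i=0,\tag{4}
$$
where
$$
V=\operatorname{div}Y+Y\cdot\nabla\log h,\qquad W(x,y)=\tfrac12\big(Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y\big)K(x,y).
$$
Fubini's theorem applies because each $\mu_i$ has bounded density and $|\nabla_xK|\le C/|x-y|$.

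Let $B=B_{r^2}(p)$ and $\Omega=M\setminus B_{2r}(p)$. By (2), $|V|\le C$ and
$$V=n(1+\alpha(p))+O(r)\ \text{ on }B,\qquad V=0\ \text{ on }\Omega.$$
For nearby points $x\ne y$, the first variation formula for length shows that
$$\big(Y(x)\cdot\nabla_x+Y(y)\cdot\nabla_y\big)\log|x-y|$$
is the average of $g(\nabla_eY,e)$ along the minimizing geodesic from $x$ to $y$, where $e$ is its unit tangent. Together with Lemma 1(a), this gives
$$|W|\le C,\qquad W=-n+O(r)\ \text{ on }B\times B.$$
On $B\times\Omega$ and $\Omega\times B$ we have $|W|\le Cr^2/r=Cr$, and on $\Omega\times\Omega$ we have $W=0$. Thus (4) yields
$$
\big|(1+\alpha(p))\mu_i(B)-\mu_i(B)^2\big|\le Cr+C\mu_i\big(B_{2r}(p)\setminus B\big).
$$
Let $i\to\infty$, taking $r$ outside the countable set for which $\mu$ charges $\partial B$ or $\partial B_{2r}(p)$. Then let $r\to0$. We get $(1+\alpha(p))\mu(\{p\})=\mu(\{p\})^2$, as claimed.

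**Step 2: if $\mu(\{p\})=0$, then $e^{u_i}$ is bounded in $L^2$ near $p$.** Choose $r$ such that $b_i:=\mu_i(B_{2r}(p))\le\frac18$ for large $i$. Note that $b_i>0$. For $x\in B_r(p)$, the part of $\mu_i$ outside $B_{2r}(p)$ contributes a bounded amount to $u_i(x)$. By Jensen's inequality,
$$
e^{2u_i(x)}\le C\int_{B_{2r}(p)}e^{2b_iK(x,y)}\,\frac{d\mu_i(y)}{b_i}\le C'\int_{B_{2r}(p)}|x-y|^{-n/2}\,\frac{d\mu_i(y)}{b_i}.
$$
Integrating over $x\in B_r(p)$ proves the claim, for $dx$ and hence for $\nu$.

**Step 3: $\mu$ has no atoms.** Suppose that $p$ is an atom. With the value $+\infty$ on the diagonal, $K$ is lower semicontinuous and bounded below. So Step 1 gives
$$
\liminf_iu_i(x)\ge\int K(x,y)\,d\mu(y)\ge-2n(1+\alpha(p))\log|x-p|-C .
$$
By (2), near $p$ we have
$$\liminf_i he^{u_i}\ge C^{-1}|x-p|^{-n(2+\alpha(p))},$$
which is not integrable. Fatou's lemma gives $Z_i\to\infty$.

Since $\mu_i=\rho_iZ_i^{-1}e^{u_i}\nu$, Step 2 now shows that every point other than an atom has a $\mu$-null neighbourhood. So $\mu$ is the sum of its atoms. By Step 1 there are finitely many, and
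$$\rho=\mu(M)=\sum_{p\text{ an atom}}(1+\alpha(p))\in\Gamma,$$
a contradiction.

Step 2 therefore applies at every point of $M$. By compactness, $e^{u_i}$ is bounded in $L^2(\nu)$, and so is $f_i=e^{u_i}/Z_i$. ∎

**Proof of the Theorem.** By Proposition 6 there are $\rho_i\to\rho$ and fixed points $f_i$ of $T_{1/\rho_i}$. By Proposition 7, $S(f_i)\le\int f_i^2\,d\nu$ is bounded along a subsequence. Lemma 4 gives a fixed point of $T_{1/\rho}$, and Section 2 turns it into the required solution of (1). ∎

Taking $N=0$, $A=M$ and $R=\mathrm{id}$, we also recover the supercritical case, in even dimensions, of the smooth existence theorems of [DM, D, N].
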